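\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\DeclareMathOperator{\mean}{\mathbf{E}}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\begin{trivlist}\item[]
\noindent\textbf{Proof:}}{$\Box$\par\end{trivlist}}
\newenvironment{proofof}[1]{\begin{trivlist}\item[]
\noindent\textbf{Proof of #1:}}{$\Box$\par\end{trivlist}}

\renewcommand{\thesection}{\Roman{section}}

\title{Santa Fe Processes and Their Ternary Codings: \\
A Short Proof of the Power Law for Block Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  D\k{e}bowski showed that mutual information between adjacent blocks
  of length $n$ grows as $n^\beta$ for certain mixing processes over an
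  infinite alphabet and for their ergodic codings into three letters.
  We derive both results from one observation: once the addresses of
  the bits reported by the process are fixed, each address contributes
  only through its last mention in the first block and its first
  mention in the second. A single application of dominated convergence
  then gives the rate before and after coding. The argument also yields
  the best constant in the lower bound, and the coded process turns out
  to be mixing, as D\k{e}bowski conjectured.
\end{abstract}

\section{Introduction}
\label{secIntro}

We write $H$ for Shannon entropy, $I$ for mutual information, $\mean$
for expectation, and $\log$ for the logarithm to base $2$. The binary
entropy function is
$\eta(\delta):=-\delta\log\delta-(1-\delta)\log(1-\delta)$. For a
two-sided sequence $X$, put $X_{s:t}:=(X_s,\dots,X_t)$ and let $T$ be
the shift, $(TX)_i=X_{i+1}$. If $X$ is a stationary process with
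distribution $\mu$, its block mutual information is
\begin{align*}
  E_\mu(n):=I(X_{1-n:0};X_{1:n}).
\end{align*}
The process is mixing if $\mu(B\cap T^{-i}B')\to\mu(B)\mu(B')$ as
$i\to\infty$ for all measurable $B,B'$. Mixing implies ergodicity. Our
subject is the growth law $E_\mu(n)\asymp n^\beta$ with
$\beta\in(0,1)$, whose study goes back to Hilberg's hypothesis about
natural language \cite{Hilberg}.

Let us first recall what is known. Bradley \cite{Bradley} found a mixing
binary process with unbounded $E_\mu(n)$, and Travers and Crutchfield
\cite{Travers} found ergodic examples among hidden Markov processes with
countably many states. D\k{e}bowski \cite{D12} proved the power law for
the Santa Fe process of \cite{D11}, for a mixing generalization of it,
and for their codings into a finite alphabet. He later obtained it for
some hidden Markov processes as well \cite{D14}. The proof in \cite{D12}
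expands $E_\mu(n)$ into triple informations, evaluates these through
sums of conditional entropies, and carries the result over to the coding
by Chernoff bounds and entropy estimates on rare events.

For the original Santa Fe process a short argument is available: given
the addresses, the remaining entropy of a block is the number of
distinct addresses in it \cite{D23,D25}, and the mean of that number is
known from Karlin's urn scheme \cite{Karlin}. For the mixing process,
the paper \cite{D23} refers to the calculation in \cite{D12} as lengthy
and offers a different, easier model, in which a bit may flip only when
it is mentioned. We keep the processes of \cite{D12} unchanged and show
that conditioning on the addresses handles all of them. Propositions
\ref{propOriginal}--\ref{propCoded} below are numbered as in \cite{D12},
and no result of that paper is used in their proofs.

Fix $\beta\in(0,1)$ and put
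\begin{align*}
  q_k:=ak^{-1/\beta},\qquad a:=1/\zeta(1/\beta),\qquad k=1,2,\dots
\end{align*}
Let the \emph{addresses} $(K_i)_{i\in\mathbb{Z}}$ be IID with
distribution $q$. For each $k$, let $(Z_{i,k})_{i\in\mathbb{Z}}$ be a
stationary Markov chain of fair bits which flips with probability
$p_k\in[0,1]$ at each step. These chains are independent of one another
and of $K$. The \emph{generalized Santa Fe process} is
\begin{align*}
  X_i:=(K_i,Z_{i,K_i}),
\end{align*}
and from now on $\mu$ is its distribution. The \emph{original} Santa Fe
process is the case in which all $p_k=0$.

\begin{proposition}
  \label{propOriginal}
  The original Santa Fe process satisfies
  \begin{align*}
    \lim_{n\to\infty}\frac{E_\mu(n)}{n^\beta}
    =a^\beta(2-2^\beta)\Gamma(1-\beta).
  \end{align*}
\end{proposition}

\begin{proposition}
  \label{propMixing}
  If $0<p_k<1$ for all $k$, then $X$ is mixing.
\end{proposition}

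Two fair bits with correlation $r$ have mutual information
\begin{align*}
  \varphi(r):=1-\eta\Bigl(\frac{1+r}{2}\Bigr).
\end{align*}
This function is even and continuous, and it increases from $0$ to $1$
on $[0,1]$. Let $\xi,\xi'$ be independent exponential variables of mean
$1$. For $\lambda\ge 0$ define
\begin{align*}
  C(\lambda):=\mean\bigl[\varphi(e^{-2\lambda(\xi+\xi')})\,W^{-\beta}\bigr],
  \qquad W:=\max(\xi,\xi').
\end{align*}
We will see that
\begin{align}
  \label{Czero}
  C(0)&=(2-2^\beta)\Gamma(1-\beta),
  \\
  \label{Cone}
  C(1)&\ge A(\beta):=\sup_{1/2<\delta<1}\beta\,(1-\eta(\delta))
  \int_{\sqrt\delta}^1\frac{(1-u)^2\,du}{u(-\ln u)^{\beta+1}}>0.
\end{align}

\begin{proposition}
  \label{propRate}
  The following claims hold for the generalized Santa Fe process.
  \begin{enumerate}
  \item[(i)] For any $p_k$, we have
    $\limsup_n E_\mu(n)/n^\beta\le a^\beta C(0)$.
  \item[(ii)] If $p_k\le q_k$ for all $k$, then
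    $\liminf_n E_\mu(n)/n^\beta\ge a^\beta C(1)$.
  \item[(iii)] If $p_k/q_k\to\lambda\in[0,\infty)$, then
    $\lim_n E_\mu(n)/n^\beta=a^\beta C(\lambda)$.
  \end{enumerate}
\end{proposition}

The statement in \cite{D12} consists of (i), of (ii) with $A(\beta)$ in
place of $C(1)$, and of (iii) for $\lambda=0$. By (iii), the choice
$p_k=q_k$ attains the bound in (ii), so that bound cannot be improved.
In the arXiv text of \cite{D12}, the factor $\beta(1-\eta(\delta))$ of
$A(\beta)$ is printed as $(1-\eta(\delta))^\beta$. This is a misprint.
The proof given there produces the former factor, and with the latter
the bound is false for small $\beta$, as we check at the end of Section
\ref{secRate}.

We now pass to the alphabet $\{0,1,2\}$. Let $b(k)$ be the binary
expansion of $k$ without its initial $1$, so that $b(1)$ is empty. A
pair $(k,z)$ is encoded by the word
\begin{align*}
  f(k,z):=b(k)z2
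\end{align*}
of length $\ell_k:=\lfloor\log k\rfloor+2$. The mean length is
$L:=\sum_kq_k\ell_k<\infty$. Let $\nu$ be the distribution of the
concatenation $\dots f(X_{-1})f(X_0)f(X_1)\dots$, placed so that
$f(X_0)$ ends at position $0$. The \emph{stationary coding} of $X$ is
the process $\bar Y$ whose distribution is the stationary mean
\cite{GrayKieffer,D10}
\begin{align}
  \label{Mean}
  \bar\nu(B):=\lim_{n\to\infty}\frac1n\sum_{i=0}^{n-1}\nu(T^{-i}B).
\end{align}
The existence of this limit is part of Lemma \ref{lemMean}.

\begin{proposition}
  \label{propCodedMixing}
  The stationary coding $\bar Y$ is nonergodic if all $p_k=0$. It is
  mixing, and hence ergodic, if $0<p_k<1$ for all $k$.
\end{proposition}

In \cite{D12}, ergodicity was proved and mixing was left as a
conjecture.

\begin{proposition}
  \label{propCoded}
  Claims (i)--(iii) of Proposition \ref{propRate} hold with
  $E_{\bar\nu}(n)$ in place of $E_\mu(n)$ and $(a/L)^\beta$ in place of
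  $a^\beta$.
\end{proposition}

Thus for $p_k=q_k$ both processes are mixing and both have block mutual
information asymptotic to a positive multiple of $n^\beta$.

Several of our ingredients are borrowed. Conditioning on the addresses
appears for constant bits in \cite{D23,D25}. Similarly, Austin
\cite{Austin} relates information between the past and the future of a
random walk in random scenery to the scenery visited in both. The Markov
chain of Section \ref{secCoding} is the usual stationary version of a
renewal process. Such a chain is used in \cite[Example 3]{D14}, and it
is equivalent to the length-biased construction in \cite{D10,D12}. What
we add is the reduction to two waiting times per address (Lemma
\ref{lemBits}) and a limit calculation which allows the blocks to
contain random numbers of addresses (Lemma \ref{lemLimit}). Because of
the latter, the coding needs only the law of large numbers.

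Section \ref{secRate} contains these two lemmas and applies them to $X$.
Section \ref{secCoding} applies them to $\bar Y$. The ergodic properties
of both processes are proved in Appendix \ref{secMixing}.

\section{The growth rate of block information}
\label{secRate}

For a two-sided sequence of addresses $\kappa$, define the waiting times
\begin{align*}
  \sigma_k:=\min\{i\ge1:\kappa_{-i}=k\},\qquad
  \tau_k:=\min\{i\ge1:\kappa_{i}=k\}.
\end{align*}
We only consider sequences for which all of them are finite. For
integers $M,N\ge0$ put
\begin{align}
  \label{J}
  J(M,N):=\sum_{k=1}^\infty
  \varphi\bigl((1-2p_k)^{\sigma_k+\tau_k}\bigr)\,
  \ind{\sigma_k\le M,\ \tau_k\le N}.
\end{align}

\begin{lemma}
  \label{lemBits}
  Fix a sequence $\kappa$, integers $M,N\ge 0$, and $j\in\{0,1\}$. The
  vectors $U:=(Z_{i,\kappa_i})_{-M\le i\le0}$ and
  $V:=(Z_{i,\kappa_i})_{j\le i\le N}$ satisfy
  \begin{align*}
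    \abs{I(U;V)-J(M,N)}\le1.
  \end{align*}
\end{lemma}
\begin{proof}
  Let $U_k$ and $V_k$ collect the entries of $U$ and $V$ with address
  $k$. The pairs $(U_k,V_k)$ are independent, so
  $I(U;V)=\sum_kI(U_k;V_k)$.

  If $k\ne\kappa_0$, then $U_k$ and $V_k$ are both nonempty exactly when
  $\sigma_k\le M$ and $\tau_k\le N$. In that case the Markov property
  reduces $I(U_k;V_k)$ to the information between the last entry
  $Z_{-\sigma_k,k}$ of $U_k$ and the first entry $Z_{\tau_k,k}$ of
  $V_k$. These are fair bits with correlation
  $(1-2p_k)^{\sigma_k+\tau_k}$. Hence $I(U_k;V_k)$ is the $k$-th term of
  (\ref{J}).

  If $k=\kappa_0$, then $U_k$ and $V_k$ are independent given the bit
  $Z_{0,k}$. So $I(U_k;V_k)$ lies in $[0,1]$, as does the $k$-th term of
  (\ref{J}).
\end{proof}

\begin{lemma}
  \label{lemLimit}
  Let $\kappa_i$, $i\ne0$, be IID with distribution $q$. Let
  $M_n,N_n\in\{0,\dots,n\}$ be random variables, which may depend on
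  $\kappa$, such that $M_n/n$ and $N_n/n$ tend in probability to a
  constant $c>0$. Then claims (i)--(iii) of Proposition \ref{propRate}
  hold with $\mean J(M_n,N_n)$ in place of $E_\mu(n)$ and $(ac)^\beta$
  in place of $a^\beta$.
\end{lemma}
\begin{proof}
  We begin with (iii). Let $e_n(k)$ be the expectation of the $k$-th
  term of $J(M_n,N_n)$, so that
  \begin{align}
    \label{Integral}
    \frac{\mean J(M_n,N_n)}{n^\beta}
    =\int_0^\infty e_n\bigl(\ceil{xn^\beta}\bigr)\,dx.
  \end{align}
  Fix $x>0$, put $k=\ceil{xn^\beta}$ and $y=ax^{-1/\beta}$, and let
  $n\to\infty$. Then $nq_k\le y$ and $nq_k\to y$. The variables
  $\sigma_k$ and $\tau_k$ are independent and geometric with parameter
  $q_k\to0$, so $(q_k\sigma_k,q_k\tau_k)\to(\xi,\xi')$ in distribution.
  Also, $q_kM_n$ and $q_kN_n$ tend to $cy$ in probability, and
  $(1-2p_k)^{1/q_k}\to e^{-2\lambda}$. By Slutsky's theorem these
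  convergences hold jointly. The $k$-th term of (\ref{J}) is a bounded
  function of the quantities just listed, and this function is almost
  surely continuous at their limit. Therefore
  \begin{align*}
    e_n(k)\to
    \mean\bigl[\varphi(e^{-2\lambda(\xi+\xi')})\,
    \ind{W\le acx^{-1/\beta}}\bigr].
  \end{align*}
  Moreover, $e_n(k)\le P(\sigma_k\le n)\le\min(1,ax^{-1/\beta})$, which
  is integrable in $x$ because $\beta<1$. The indicator in the limit
  equals $1$ for $x\le(ac/W)^\beta$ and $0$ otherwise. By dominated
  convergence and Fubini's theorem, (\ref{Integral}) tends to
  $(ac)^\beta C(\lambda)$.

  The other two claims follow because each term of (\ref{J}) is a
  nondecreasing function of $\abs{1-2p_k}$. For (i), compare with the
  case $p_k=0$. For (ii), compare with the case $p_k=q_k$: we have
  $1-2p_k\ge1-2q_k\ge0$ for $k\ge2$, and the term $k=1$ lies in $[0,1]$.
\end{proof}

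To apply the lemmas we separate the addresses from the bits. Write
$R_-:=R_{1-n:0}$ and $R_+:=R_{1:n}$ for any process $R$. Suppose that
$H(R_t)<\infty$, that $S_t$ is a function of $R_t$, and that the
conditional distribution of each block $R_{s:t}$ given the whole process
$S$ depends only on $S_{s:t}$. Then
$H(R_{s:t})=H(S_{s:t})+H(R_{s:t}|S)$. Using this for $R_-$, for $R_+$,
and for their union gives
\begin{align}
  \label{Split}
  I(R_-;R_+)=I(S_-;S_+)+I(R_-;R_+|S).
\end{align}

\begin{proofof}{Propositions \ref{propOriginal} and \ref{propRate}}
  Take $R=X$ and $S=K$ in (\ref{Split}). The first term on the right
  vanishes. Lemma \ref{lemBits} with $\kappa=K$ and $j=1$ evaluates the
  second term, so
  \begin{align*}
    \abs{E_\mu(n)-\mean J(n-1,n)}\le1.
  \end{align*}
  Lemma \ref{lemLimit} with $c=1$ now gives Proposition \ref{propRate},
  of which Proposition \ref{propOriginal} is a special case.

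  It remains to check the constants. Since $P(W\le s)=(1-e^{-s})^2$, we
  have $C(0)=\int_0^\infty s^{-\beta}(2e^{-s}-2e^{-2s})\,ds$, which is
  (\ref{Czero}). For (\ref{Cone}), put $\theta:=-\ln\sqrt\delta$. On the
  event $W\le\theta$ we have $e^{-2(\xi+\xi')}\ge\delta^2\ge2\delta-1$,
  and $\varphi(2\delta-1)=1-\eta(\delta)$. Hence
  \begin{align*}
    \frac{C(1)}{1-\eta(\delta)}
    \ge\mean\bigl[(W^{-\beta}-\theta^{-\beta})\ind{W\le\theta}\bigr]
    =\beta\int_0^\theta(1-e^{-s})^2s^{-\beta-1}\,ds,
  \end{align*}
  and the substitution $u=e^{-s}$ yields (\ref{Cone}).
\end{proofof}

\noindent\emph{Remark (the misprint).} The standard inequality
$\eta(\delta)\ge4\delta(1-\delta)$ says that $\varphi(r)\le r^2$. Hence,
by a change of scale,
\begin{align*}
  C(1)\le\mean\bigl[e^{-4(\xi+\xi')}W^{-\beta}\bigr]=5^{\beta-2}C(0),
\end{align*}
and the right side tends to $1/25$ as $\beta\to0$. On the other hand,
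take $\delta=e^{-2/3}$ and use $(1-e^{-s})^2\ge s^2-s^3$. The misprinted
constant is then seen to be at least
$(1-\eta(\delta))^\beta\int_0^{1/3}(s-s^2)\,ds$, which tends to
$7/162>1/25$. So the misprinted bound fails for $p_k=q_k$ and small
$\beta$.

\section{Coding into three letters}
\label{secCoding}

We will use one standard fact: \emph{a stationary, irreducible, aperiodic
Markov chain on a countable set is mixing}. It follows from the
convergence of the transition probabilities to the invariant
distribution \cite[Theorem 1.8.3]{Norris}, because mixing needs to be
checked only on cylinders; see \cite[Chapter 1]{Walters}.

Consider the Markov chain on the pairs $(k,r)$, $1\le r\le\ell_k$, which
moves from $(k,r)$ to $(k,r+1)$ if $r<\ell_k$, and from $(k,\ell_k)$ to
$(k',1)$ with probability $q_{k'}$. It is irreducible. It is aperiodic,
since it can return to $(1,1)$ in $2$ steps and in $5$ steps. Its
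invariant distribution gives mass $q_k/L$ to $(k,r)$ and has finite
entropy, because $\sum_kq_k\log^2k<\infty$. Let $(S_t)_{t\in\mathbb{Z}}$
be the stationary version of this chain, independent of $Z$.

The path of $S$ is made of \emph{runs} $(k,1),\dots,(k,\ell_k)$. Number
them consecutively so that run $0$ contains time $0$. Let $\kappa_i$ be
the address of run $i$, and let $w(t)$ be the number of the run
containing time $t$. The reversed chain moves from $(k,1)$ to
$(k',\ell_{k'})$ with probability $q_{k'}$. Hence, given $S_0$, the
addresses $\kappa_i$, $i\ne0$, are IID with distribution $q$. Define
\begin{align*}
  R_t:=\bigl(S_t,\,Z_{w(t),\kappa_{w(t)}}\bigr),
\end{align*}
and let $\bar Y_t$ be the $r$-th letter of $f(k,z)$ when
$R_t=((k,r),z)$. As $Z$ is stationary, the conditional distribution of
$R_{s:t}$ given $S$ involves only the addresses of the runs meeting
$[s,t]$ and the differences of their numbers. It is therefore a function
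of $S_{s:t}$, the same at every position. So $R$ is stationary and
(\ref{Split}) applies to it.

\begin{lemma}
  \label{lemMean}
  The limit (\ref{Mean}) exists and equals $P(\bar Y\in B)$ for every
  measurable $B$.
\end{lemma}
\begin{proof}
  Let $D$ be the event that a run ends at time $0$. Then $P(D)=1/L$.
  Given $D$, all $\kappa_i$, including $\kappa_0$, are IID with
  distribution $q$, so $\bar Y$ has distribution $\nu$. Put
  $h(S):=P(\bar Y\in B|S)$. Since $(S,\bar Y)$ is stationary and $S$ is
  mixing,
  \begin{align*}
    \nu(T^{-i}B)=L\mean\bigl[\mathbf{1}_D\,h(T^iS)\bigr]
    \to\mean h(S)=P(\bar Y\in B).
  \end{align*}
  The averages in (\ref{Mean}) have the same limit.
\end{proof}

\begin{proofof}{Proposition \ref{propCoded}}
  The block $\bar Y_{s:t}$ is a function of $R_{s:t}$. Conversely,
  $R_{s:t}$ can be recovered from $\bar Y_{s:t}$, $R_s$, and $R_t$.
  Indeed, $R_s$ and $R_t$ determine $R$ on the two outer runs, and the
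  letters between those runs form complete codewords, each ending in its
  only $2$. The entropies of the two blocks thus differ by at most
  $2H(R_0)<\infty$, whence $E_{\bar\nu}(n)=I(R_-;R_+)+O(1)$.

  In (\ref{Split}) we have $I(S_-;S_+)\le H(S_0)$ by the Markov
  property. Given $S$, the blocks $R_-$ and $R_+$ are equivalent to the
  vectors $U$ and $V$ of Lemma \ref{lemBits} with $j=w(1)$,
  $M=M_n:=-w(1-n)$, and $N=N_n:=w(n)$. Consequently,
  \begin{align*}
    E_{\bar\nu}(n)=\mean J(M_n,N_n)+O(1).
  \end{align*}
  Clearly $0\le M_n,N_n\le n$. The lengths of the runs $i\ne0$ are IID
  with mean $L$, so $w(t)/t\to1/L$ almost surely as $\abs{t}\to\infty$
  by the law of large numbers. Lemma \ref{lemLimit} with $c=1/L$
  completes the proof.
\end{proofof}

\appendix
\renewcommand{\thesection}{\Alph{section}}

\section{Mixing and nonergodicity}
\label{secMixing}

A cylinder $\{X_{s:t}=x\}$ names only finitely many addresses. It is
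therefore enough to follow finitely many bits, which brings us back to
Markov chains on countable sets.

\begin{proofof}{Proposition \ref{propMixing}}
  For each $m$, the process $(K_i,Z_{i,1},\dots,Z_{i,m})_{i\in\mathbb{Z}}$
  is a stationary Markov chain with positive transition probabilities,
  so it is mixing. Any two cylinders of $X$, together with their shifts,
  are events of this chain once $m$ exceeds the addresses they name.
  Hence the mixing relation holds for cylinders. It extends to all
  events, since these can be approximated by finite disjoint unions of
  cylinders.
\end{proofof}

\begin{proofof}{Proposition \ref{propCodedMixing}}
  Let $0<p_k<1$ for all $k$. For each $m$, the process
  $(S_t,Z_{w(t),1},\dots,Z_{w(t),m})_{t\in\mathbb{Z}}$ is a stationary
  Markov chain: the bits stay constant within a run and make one
  transition when a new run starts. At the start of a run, every address
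  and every vector of bits has positive probability, whatever the
  preceding state. So this chain is irreducible and, like $S$, has loops
  of lengths $2$ and $5$. Hence it is mixing. The cylinder argument above
  shows that $R$ is mixing, and so is its letter-by-letter image
  $\bar Y$.

  Now let all $p_k=0$. The string $202$ occurs in $\bar Y$ exactly when
  one of the codewords is $f(1,0)=02$. Address $1$ appears almost
  surely, so this shift-invariant event has probability
  $P(Z_{0,1}=0)=1/2$. Hence $\bar Y$ is not ergodic.
\end{proofof}

We have not needed the auxiliary result of \cite{D12} that a countable
product of mixing systems is mixing, but the same approximation proves
it. For rectangles $B,B'$ that restrict finitely many coordinates, the
measure of $B\cap T^{-i}B'$ is a finite product of convergent factors,
and such rectangles form a generating semialgebra.

\end{document}
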